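\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}\def\C{\mathbb{C}}
\def\s{\sigma}\def\ov{\overline}

\title{A skein-theoretic characterization of algebraic concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two knots can be unknotted by crossing changes of the same signs, with the same Alexander polynomial at every step, if and only if they have the same Alexander polynomial and are algebraically concordant. This determines all knot invariants that can be computed recursively from Conway polynomials. As an application, we show that the HOMFLYPT polynomial and the Levine--Tristram signatures do not determine Conway's skein equivalence class, and that there is no bound on the number of classes on which they agree.
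\end{abstract}

\maketitle

\section{Introduction}

Several knot invariants can be computed by changing crossings and recording what happens at each step. It is much harder to say which invariants can be computed in this way. We answer this question when the quantity being recorded is the Alexander polynomial, and we apply the answer to skein equivalence.
\medskip

Let $(L_+,L_-,L_0)$ denote a skein triple of oriented links in $S^3$. Conway's {\em skein equivalence} is the smallest equivalence relation $\sim$ on isotopy classes of oriented links such that, for any two skein triples with $L_0\sim L_0'$, one has $L_+\sim L_+'$ if and only if $L_-\sim L_-'$ \cite{Giller, LM}. It preserves the Conway polynomial $\nabla$ and the HOMFLYPT polynomial $P$. For knots it also preserves the signature and, away from the roots of the Alexander polynomial, the Levine--Tristram signatures. The reason is that their jumps under a crossing change can be read from Conway polynomials. Signatures show that $P$ does not determine the skein class \cite{LM, PT}. This leaves two questions; see \cite{Przytycki} for background. Which other invariants can be computed in the way signatures are? Do $P$ and the signatures together determine the skein class?
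\medskip

The closest earlier result is due to Kim and Livingston \cite{KL}. They found a crossing change formula for the algebraic concordance class and used it to prove that this class is invariant under mutation. Jabuka \cite{Jabuka} gave a related formula for the rational Witt class. We prove the converse of the Kim--Livingston formula: nothing else can be recovered from the polynomials along an unknotting sequence.
\medskip

A crossing change is {\em positive} if it turns a negative crossing into a positive one, and {\em negative} otherwise. Two sequences of crossing changes
$$K=K_0\to K_1\to\dots\to K_m=U,\qquad K'=K'_0\to K'_1\to\dots\to K'_m=U$$
ending at the unknot $U$ are {\em parallel} if corresponding steps have the same sign and $\nabla_{K_i}=\nabla_{K'_i}$ for all $i$. Nugatory crossing changes are allowed.

\begin{Theorem}\label{thm: main}
Two knots admit parallel unknotting sequences if and only if they have the same Conway polynomial and are algebraically concordant.
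\end{Theorem}

The ``only if'' part follows from \cite{KL}, and we include a short proof. The ``if'' part is new. Its proof uses the description of S-equivalence by Naik and Stanford \cite{NS} and Almkvist's computation of the Grothendieck group of endomorphisms \cite{Almkvist}.
\medskip

Call a knot invariant $f$, with values in any set, {\em $\nabla$-recursive} if for every crossing change $K\to K_1$ the value $f(K_1)$ is a function of $f(K)$, $\nabla_K$, $\nabla_{K_1}$ and the sign of the change. No linearity or additivity is assumed. Theorem \ref{thm: main} answers the first question as follows.

\begin{Corollary}\label{cor: universal}
Every $\nabla$-recursive invariant is determined by the Conway polynomial and the algebraic concordance class, and these two invariants are $\nabla$-recursive.
\end{Corollary}

\subsection{Applications to skein equivalence}
Skein equivalent knots have parallel unknotting sequences (Lemma \ref{lem: skein}). This gives an obstruction that sees the torsion of the algebraic concordance group.

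\begin{Corollary}\label{cor: skein}
Skein equivalent knots are algebraically concordant. If a knot is skein equivalent to its mirror image, with either orientation, then its determinant is a sum of two squares.
\end{Corollary}

For example, $10_{71}$ and $10_{104}$ are not skein equivalent to their mirror images, although neither $P$ nor any signature separates them from their mirror images. So the second question has a negative answer, and in a strong form.

\begin{Corollary}\label{cor: many}
For every $m\geq 1$ there are $2^m$ alternating knots, no two of them skein equivalent, which have the same HOMFLYPT polynomial and whose Levine--Tristram signatures all vanish.
\end{Corollary}

The examples are connected sums of closed $3$-braids with pairwise coprime Alexander polynomials. Since they are alternating, they also have the same knot Floer homology \cite{OS} and the same rational Khovanov homology \cite{Lee}. Corollaries \ref{cor: skein} and \ref{cor: many} need only the ``only if'' part of Theorem \ref{thm: main}.
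\medskip

\noindent{\bf Plan of the paper.} Section \ref{sec: parallel} constructs an abelian group from parallel unknotting sequences. Section \ref{sec: seifert} collects what we need about Seifert matrices. Theorem \ref{thm: main} and Corollary \ref{cor: universal} are proved in Section \ref{sec: proof}, and the applications in Section \ref{sec: applications}. Section \ref{sec: computations} treats knots with at most ten crossings, and Section \ref{sec: comments} lists what remains open.

\section{Parallel unknotting sequences}\label{sec: parallel}

Consider pairs of oriented knots $(K,K')$ with $\nabla_K=\nabla_{K'}$. A {\em parallel move} consists of one crossing change on each knot, both of the same sign, after which the two Conway polynomials are again equal. The inverse of a parallel move is a parallel move. We write $K\equiv K'$ if parallel moves take $(K,K')$ to $(U,U)$, that is, if $K$ and $K'$ have parallel unknotting sequences.

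\begin{lemma}\label{lem: monoid}
The relation $\equiv$ is an equivalence relation, and its classes form a commutative cancellative monoid under connected sum.
\end{lemma}

\begin{proof}
Reflexivity and symmetry are clear. Since $\nabla$ is multiplicative, $K_1\equiv K_1'$ and $K_2\equiv K_2'$ imply $K_1\#K_2\equiv K_1'\#K_2'$: unknot the first summands, and then the second ones.

Next we claim that, for any knot $J$,
\begin{equation}\label{eq: cancel}
K\equiv K'\iff K\#J\equiv K'\#J.
\end{equation}
Each side implies $\nabla_K=\nabla_{K'}$. Under this condition, unknotting $J$ in the same way in both knots takes $(K\#J,K'\#J)$ to $(K,K')$ by parallel moves, which proves the claim.

Finally, if $K\equiv K'$ and $K'\equiv K''$, then $K\#K'\equiv K'\#K''=K''\#K'$. Hence $K\equiv K''$ by \eqref{eq: cancel}.
\end{proof}

Let $G$ be the Grothendieck group of this monoid, written additively, and let $[K]\in G$ be the class of $K$. By cancellation, $[K]=[K']$ if and only if $K\equiv K'$.

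\begin{lemma}\label{lem: difference}
\begin{enumerate}
\item A parallel move on $(K,K')$ does not change $[K]-[K']$.
\item A crossing change on $K$ that preserves $\nabla_K$ does not change $[K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a parallel move takes $(K,K')$ to $(K_1,K_1')$. Then a parallel move takes $(K\#K',K\#K')$ to $(K_1\#K',K\#K_1')$. Thus $[K_1]+[K']=[K]+[K_1']$, which is (1). For (2), apply (1) to $(K,K)$, performing the given crossing change on the first knot and a nugatory change of the same sign on the second.
\end{proof}

\begin{lemma}\label{lem: skein}
If $K$ and $K'$ are skein equivalent knots, then $K\equiv K'$.
\end{lemma}

\begin{proof}
Say that two links are related if they have the same number of components and the same Conway polynomial and, in case they are knots, are equivalent under $\equiv$. This is an equivalence relation. Take two skein triples in which $L_0$ and $L_0'$ are related. Since $\nabla_{L_+}-\nabla_{L_-}=z\nabla_{L_0}$, the links $L_+,L_+'$ have the same Conway polynomial if and only if $L_-,L_-'$ do. If this holds and they are knots, the two pairs differ by a parallel move. Thus $L_+,L_+'$ are related if and only if $L_-,L_-'$ are. Skein equivalence is the smallest equivalence relation with this property.
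\end{proof}

\section{Seifert matrices}\label{sec: seifert}

\subsection{S-equivalence and algebraic concordance}
A {\em Seifert matrix} is an integer matrix $V$ of size $2g$ with $\det(V-V^T)=1$. Every such matrix comes from a Seifert surface of some knot $K$, and
$$\nabla_K(z)=\det(t^{1/2}V-t^{-1/2}V^T),\qquad z=t^{1/2}-t^{-1/2}.$$
We call $V$ {\em metabolic} if the bilinear form $x^TVy$ vanishes on a $g$-dimensional subspace of $\Q^{2g}$, or equivalently on a rank $g$ direct summand of $\Z^{2g}$. In this case $K$ is {\em algebraically slice}. Let $-K'$ be the reversed mirror image of $K'$, which has Seifert matrix $-V'$. The knots $K$ and $K'$ are {\em algebraically concordant} if $K\#-K'$ is algebraically slice \cite{Levine}.

These notions depend only on the S-equivalence class of $V$, and every S-equivalence class contains a matrix that is invertible over $\Q$, possibly the empty one \cite{Trotter}. We will use the following geometric description.

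\begin{theorem}[Naik--Stanford \cite{NS}]\label{thm: NS}
Two knots have S-equivalent Seifert matrices if and only if they are related by doubled-delta moves, that is, delta moves in which each of the three strands is replaced by two parallel, oppositely oriented strands.
\end{theorem}

\subsection{The Witt class}
Give $\Q(t)$ the involution $t\mapsto t^{-1}$, and write $A^*$ for the conjugate transpose of a matrix $A$. The matrix
$$H=(1-t)V+(1-t^{-1})V^T=(1-t)(V-t^{-1}V^T)$$
is Hermitian, with determinant $z^{2g}\nabla_K\neq 0$. Its class $w(K)$ in the Witt group of Hermitian forms over $\Q(t)$ is an S-equivalence invariant. It is additive under connected sum and satisfies $w(-K)=-w(K)$. The next two lemmas are known, see \cite{Litherland} and \cite{KL} respectively. We prove them in the form that we use.

\begin{lemma}\label{lem: witt}
A knot $K$ is algebraically slice if and only if $w(K)=0$.
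\end{lemma}

\begin{proof}
A rational subspace on which $V$ vanishes spans an isotropic subspace for $H$, which gives one direction. Conversely, suppose $w(K)=0$, so that $H$ has a $g$-dimensional isotropic subspace. We may assume that $V$ is invertible over $\Q$. The ring $\Lambda=\Q[t^{\pm1},(1-t)^{-1}]$ is a principal ideal domain, so there is $S\in GL_{2g}(\Lambda)$ with
$$S^*HS=\begin{pmatrix}0&A\\A^*&C\end{pmatrix}.$$
Put $M=\Lambda^{2g}/H\Lambda^{2g}$ and $E=(S^*)^{-1}(0\oplus\Lambda^g)$. Since $V$ and $V-V^T$ are invertible, the natural map $\Q^{2g}\to M$ is an isomorphism. The quotient of $M$ by the image of $E$ is $\Lambda^g/A\Lambda^g$. It has dimension $g$ over $\Q$, because $\det H$ equals $\det A\det A^*$ up to a unit. Therefore
$$N=\Q^{2g}\cap(E+H\Lambda^{2g})$$
has dimension $g$.

The inverse of $S^*HS$ has zero lower right block, so $x^*H^{-1}y=0$ for $x,y\in E$. Hence for $x,y\in N$ the function
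$$r(t)=x^T(V-t^{-1}V^T)^{-1}y=(1-t)\,x^*H^{-1}y$$
belongs to $\Lambda$. Its only possible poles are $0,1,\infty$. It is regular at these points because $V^T$, $V-V^T$ and $V$ are invertible, and $r(0)=0$. Thus $r=0$, and $x^TV^{-1}y=r(\infty)=0$. It follows that $V$ vanishes on $V^{-1}N$.
\end{proof}

\begin{lemma}\label{lem: crossing}
If $K_-\to K_+$ is a positive crossing change, then
$$w(K_+)-w(K_-)=\langle z^2\rangle-\langle z^2\,\nabla_{K_-}/\nabla_{K_+}\rangle .$$
\end{lemma}

\begin{proof}
Seifert's algorithm gives surfaces for $K_\pm$ that differ by a full twist in one band. So $V_+=V_--aa^T$ for an integer vector $a$, and $H_+=H_-+z^2aa^T$. The restriction of $H_-\oplus\langle z^2\rangle$ to the hyperplane $\{(x,a^Tx)\}$ is the nonsingular form $H_+$. Its orthogonal complement has rank one, and comparing determinants gives
$$H_-\oplus\langle z^2\rangle\cong H_+\oplus\langle z^2\,\nabla_{K_-}/\nabla_{K_+}\rangle.\qedhere$$
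\end{proof}

\section{Proof of the characterization theorem}\label{sec: proof}

We first show that $[K]$ depends only on a Seifert matrix of $K$. We then compute it for algebraically slice knots.

\begin{proposition}\label{prop: S}
If $K$ and $K'$ have S-equivalent Seifert matrices, then $[K]=[K']$.
\end{proposition}

\begin{proof}
Suppose a ball $B=D^2\times[0,1]$ meets a knot $K$ in a row of $2n$ vertical strands, grouped into $n$ consecutive pairs of oppositely oriented strands. We call these pairs {\em bands}. For a pure braid $\gamma\in P_n$, let $K(\gamma)$ be the knot obtained by inserting the $2$-parallel of $\gamma$ in $B$.

A {\em configuration} is a triple $c=(K,B,\gamma)$ with $n=3$ and $\gamma\in[P_3,P_3]$. We set
$$\delta(c)=[K(\gamma)]-[K]\in G.$$
A doubled-delta move is the case $\gamma=(\s_1\s_2^{-1})^{\pm3}$, and $[P_3,P_3]$ is the normal closure of this braid. By Theorem \ref{thm: NS}, the knots $K(\gamma)$ and $K$ always have the same Conway polynomial, and it suffices to prove that $\delta(c)=0$ for all $c$.

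Regard the six strands in $B$ as six points on the circle parametrizing $K$, and join the two points of each band by a chord. Call a diagram of three chords {\em good} if $\delta(c)=0$ for every configuration $c$ with that diagram.
\medskip

\noindent{\em Step 1. A diagram is good if one of its chords cuts off an arc that contains no endpoint of the other chords.}

A crossing change of $K$ outside $B$ is a parallel move on $(K(\gamma),K)$, since it produces another configuration. By Lemma \ref{lem: difference} it preserves $\delta(c)$. By hypothesis, the two strands of one band are joined by an arc outside $B$. As they are oppositely oriented, this arc joins their two top ends or their two bottom ends. Crossing changes outside $B$ turn it into a small cap. The capped band can then be pulled back through the braid. Deleting any strand from $\gamma$ leaves the trivial braid, so after these changes $K(\gamma)$ is isotopic to $K$, and $\delta(c)=0$.
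\medskip

\noindent{\em Step 2. Let $xy$ be a chord of a diagram and let $u$ be a point of the circle that is not an endpoint. If the two diagrams obtained by replacing $xy$ with $xu$ and with $uy$ are good, then the original diagram is good.}

Let $j$ be the band of $xy$, and let $i,k$ be the other two bands. Pull a thin finger of $K$ from $u$ to the bottom of $B$. Then push it up through $B$ between the two strands of $j$, stopping just above $B$. After a half twist of the finger if necessary, these four strands form two bands $j',j''$, with chords $xu$ and $uy$. The finger can be retracted, so $K(\gamma)$ is isotopic to $K(\widetilde\gamma)$, where $\widetilde\gamma\in P_4$ is obtained from $\gamma$ by doubling the strand $j$.

Write $A_{rs}=A_{sr}$ for the standard generators of the pure braid groups. The group $[P_3,P_3]$ is normally generated by $[A_{ik},A_{ij}]$. Doubling sends $A_{ik}$ to $A_{ik}$ and $A_{ij}$ to a product of $A_{ij'}$ and $A_{ij''}$. By the identity $[a,bc]=[a,b]\cdot b[a,c]b^{-1}$, the braid $\widetilde\gamma$ is a product of factors $h\kappa^{\pm1}h^{-1}$, with $h\in P_4$ and
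$$\kappa=[A_{ik},A_{ij'}]\quad\text{or}\quad\kappa=[A_{ik},A_{ij''}].$$
Insert these factors one at a time, each by first creating $hh^{-1}$ and then placing $\kappa^{\pm1}$ in the middle. The braid $\kappa$ is supported in a ball that meets only the bands $i,k,j'$ or only the bands $i,k,j''$. Thus $\delta(c)$ is a sum of values of $\delta$ on configurations having one of the two new diagrams, and it vanishes.
\medskip

\noindent{\em Step 3. Every diagram is good.}

Applying Step 2 repeatedly to the third chord, we may assume that it cuts off an arc $I$ containing at most one endpoint of the other chords. By Step 1 we may assume that there is exactly one such endpoint $p$. Let $pp'$ be its chord. The remaining chord has both endpoints outside $I$, so it cuts off an arc $I'$ disjoint from $I$. The only endpoint that can lie in the interior of $I'$ is $p'$. If it does not, Step 1 applies. If it does, choose $u$ outside $I\cup I'$. Replacing $pp'$ with $pu$ empties $I'$, and replacing it with $up'$ empties $I$. Both new diagrams are good by Step 1, and Step 2 finishes the proof.
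\end{proof}

We may now write $[V]\in G$ for a Seifert matrix $V$. This class is invariant under integral congruence and additive under block sum. We recall the algebraic input, in the case of the ring $\Z$.

\begin{theorem}[Almkvist \cite{Almkvist}]\label{thm: almkvist}
Let $h$ be a function from square integer matrices of all sizes to an abelian group. Suppose that $h$ is invariant under conjugation over $\Z$ and that
$$h\begin{pmatrix}T_1&X\\0&T_2\end{pmatrix}=h(T_1)+h(T_2)$$
for all block triangular matrices. Then $h(T)$ depends only on the characteristic polynomial of $T$.
\end{theorem}

\begin{proposition}\label{prop: slice}
If $K$ is algebraically slice, then $[K]$ depends only on $\nabla_K$.
\end{proposition}

\begin{proof}
Consider a Seifert matrix with blocks of size $g$,
$$V=\begin{pmatrix}0&A\\B&C\end{pmatrix}.$$
We claim that
\begin{equation}\label{eq: symmetric}
\text{adding a symmetric integer matrix to $C$ does not change $[V]$.}
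\end{equation}
A primitive cohomology class $a$ on a Seifert surface is dual to a properly embedded arc. A full twist of the surface along that arc is a crossing change of its boundary, and it adds $\pm aa^T$ to $V$. If $a$ is supported on the last $g$ coordinates, only $C$ changes. Since $\nabla$ does not depend on $C$, Lemma \ref{lem: difference} shows that $[V]$ is unchanged. Every symmetric integer matrix is a sum of matrices $\pm aa^T$, where $a$ is a coordinate vector or a sum of two distinct coordinate vectors. This proves \eqref{eq: symmetric}.

Now let $V$ be metabolic. Choose a basis $e_1,\dots,e_g$ of a direct summand on which $V$ vanishes, and complete it by $f_1,\dots,f_g$ to a symplectic basis for $V-V^T$. In this basis $A-B^T=I$ and $C$ is symmetric. By \eqref{eq: symmetric}, we have $[V]=h(A)$, where
$$h(T)=[V_T],\qquad V_T=\begin{pmatrix}0&T\\T^T-I&0\end{pmatrix}.$$
The matrices $V$ and $V_A$ have the same Conway polynomial. The function $h$ has the following properties.
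\begin{enumerate}
\item[(a)] It is invariant under conjugation, as one sees by changing the bases $e_i$ and $f_i$ dually.
\item[(b)] $h(T)=h(I-T^T)$, by the change of basis $(e_i,f_i)\mapsto(f_i,-e_i)$.
\item[(c)] It vanishes on the $1\times1$ zero matrix, for which $V_T$ is a Seifert matrix of the unknot.
\item[(d)] It is additive on block triangular matrices.
\end{enumerate}
To prove (d), let $T=\left(\begin{smallmatrix}T_1&X\\0&T_2\end{smallmatrix}\right)$, and split the basis accordingly into $e^{(1)},e^{(2)},f^{(1)},f^{(2)}$. The form $V_T$ also vanishes on the span of $e^{(2)}$ and $f^{(1)}$, which has rank $g$. The entries of $X$ contribute a symmetric matrix supported on the complementary vectors $e^{(1)},f^{(2)}$. By \eqref{eq: symmetric} we may set $X=0$.

By Theorem \ref{thm: almkvist}, $h(T)=\eta(\chi)$, where $\chi$ is the characteristic polynomial of $T$ and $\eta$ takes products of monic polynomials to sums. For a monic polynomial $\phi$, put $\phi^\vee(x)=(-1)^{\deg\phi}\phi(1-x)$. Properties (b) and (c) give
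$$\eta(\phi^\vee)=\eta(\phi),\qquad \eta(x)=\eta(x-1)=0.$$
On the other hand, with $x=1/(1-t)$,
$$\det(tV_T-V_T^T)=\pm(1-t)^{2g}\,\chi(x)\,\chi^\vee(x).$$
Let $m_\phi$ be the multiplicity in $\chi$ of a monic irreducible polynomial $\phi\neq x,x-1$. The last formula shows that $\nabla$ determines $m_\phi+m_{\phi^\vee}$, and in particular $m_\phi$ when $\phi=\phi^\vee$. These numbers determine $\eta(\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lem: crossing}, parallel moves preserve $w(K)-w(K')$. So $K\equiv K'$ implies $w(K\#-K')=0$, and the two knots are algebraically concordant by Lemma \ref{lem: witt}. Their Conway polynomials agree by definition.

Conversely, let $K$ and $K'$ be algebraically concordant, with $\nabla_K=\nabla_{K'}$. The knots $K\#-K'$ and $K'\#-K'$ are algebraically slice and have the same Conway polynomial. Proposition \ref{prop: slice} gives $[K]+[-K']=[K']+[-K']$. Hence $[K]=[K']$, that is, $K\equiv K'$.
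\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: universal}]
Let $f$ be $\nabla$-recursive, and let $K,K'$ be algebraically concordant with the same Conway polynomial. Take parallel unknotting sequences. Descending induction from $K_m=K'_m=U$ gives $f(K_i)=f(K_i')$ for all $i$, so $f(K)=f(K')$. The Conway polynomial is trivially $\nabla$-recursive. So is the algebraic concordance class, by Lemmas \ref{lem: witt} and \ref{lem: crossing}.
\end{proof}

\section{Proof of the applications to skein equivalence}\label{sec: applications}

The following obstruction is classical \cite{Levine}. We denote by $\ov K$ the mirror image of $K$, with either orientation.

\begin{lemma}\label{lem: squares}
If $K$ is algebraically concordant to $\ov K$, then $\det K$ is a sum of two squares.
\end{lemma}

\begin{proof}
One of $V\oplus V$ and $V\oplus V^T$ is metabolic. So the class of $V+V^T$ in the Witt group $W(\Q)$ has order at most two. Let $p\equiv3\pmod 4$ be prime. Recall that $W(\F_p)\cong\Z/4$, with the forms of odd rank as generators, and that the residue homomorphism $W(\Q)\to W(\F_p)$ sends $\langle p^ku\rangle$, for $u$ prime to $p$, to $\langle u\rangle$ if $k$ is odd and to $0$ otherwise \cite{MH}. If $p$ divided $\det K$ to an odd power, the residue of $V+V^T$ would have order four. Thus every such prime occurs to an even power.
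\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: skein}]
Combine Lemma \ref{lem: skein}, Theorem \ref{thm: main} and Lemma \ref{lem: squares}.
\end{proof}

For Corollary \ref{cor: many} we use the $3$-braids
$$\beta_n=\s_1^3\s_2^{-2}(\s_1\s_2^{-1})^n\s_1\s_2^{-2}.$$
When $n$ is positive and prime to $3$, the closure of $\beta_n$ is an alternating knot $J_n$. The HOMFLYPT polynomial of a closed $3$-braid is determined by the exponent sum and the trace of the reduced Burau matrix \cite{Birman, Jones}. Since $\beta_n$ has exponent sum zero, its Burau matrix has determinant one, and so has the same trace as its inverse. Hence
\begin{equation}\label{eq: mirror}
P(J_n)=P(\ov{J_n}).
\end{equation}

Put $u=-t$ and $s=u+u^{-1}$. The reduced Burau matrices of $\s_1$ and $\s_2^{-1}$ are
$$\begin{pmatrix}u&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\1&u^{-1}\end{pmatrix}.$$
Their product has determinant $1$ and trace $s+1$. So the trace $\tau_n$ of $\beta_n$ satisfies
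\begin{equation}\label{eq: tau}
\tau_{n+1}=(s+1)\tau_n-\tau_{n-1},\qquad \tau_{-1}=s^3+s^2-s+1,\qquad \tau_0=s^4+2s^3-s.
\end{equation}
By Burau's formula, the Alexander polynomial of $J_n$ is $D_n=(\tau_n-2)/(s-1)$, up to a unit. We have
\begin{equation}\label{eq: D}
D_{n+1}=(s+1)D_n-D_{n-1}+2,\qquad D_{-1}=(s+1)^2,\qquad D_0=(s+2)(s^2+s+1).
\end{equation}
In particular $D_1=s^4+4s^3+5s^2+3s+3$ and $\det J_1=D_1(2)=77$.

\begin{lemma}\label{lem: roots}
If $n>0$ and $n\equiv1\pmod{12}$, then $D_n$ has no root in $[-2,2]$. Consequently all Levine--Tristram signatures of $J_n$ vanish.
\end{lemma}

\begin{proof}
For $s\in[1,2]$ we have $D_0>D_{-1}>0$, and \eqref{eq: D} shows inductively that the sequence $D_n$ is increasing. At $s=-2$ we have $t=1$, so $D_n=\pm1$. At $s=-1$ we have $\tau_{n+2}=-\tau_n$ and $\tau_1=-2$, so $\tau_n=-2$.

It remains to treat $-2<s<1$ with $s\neq-1$. The quantity $\tau_n^2-(s+1)\tau_n\tau_{n-1}+\tau_{n-1}^2$ is independent of $n$, by \eqref{eq: tau}. Evaluating it at $n=0$ gives
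$$\tau_n^2-(s+1)\tau_n\tau_{n-1}+\tau_{n-1}^2=4-(s+1)^2+(s+2)(s-1)^3(s+1)^2.$$
If $\tau_n=2$, this becomes $(\tau_{n-1}-s-1)^2=(s+2)(s-1)^3(s+1)^2$. The right side is negative, which is a contradiction.

Thus the Alexander polynomial of $J_n$ has no root on the unit circle, and the signature function is identically zero.
\end{proof}

\begin{lemma}\label{lem: coprime}
There are positive integers $n_1<n_2<\cdots$, all congruent to $1$ modulo $12$, such that the polynomials $D_{n_i}$ are pairwise coprime over $\Q$ and no $J_{n_i}$ is algebraically concordant to its mirror image.
\end{lemma}

\begin{proof}
The recurrence \eqref{eq: D} is reversible, so $D_n(2)$ is periodic modulo $49$. Let $N$ be a common multiple of its period and of $12$. For $n\equiv1\pmod N$ we have $\det J_n\equiv77\pmod{49}$. So $7$ divides $\det J_n$ exactly once, and Lemma \ref{lem: squares} applies.

It remains to show that, for any finite set $Z\subset\C\setminus\{1\}$, there are arbitrarily large $n\equiv1\pmod N$ with $\tau_n(s_0)\neq2$ for all $s_0\in Z$. Indeed, we can then choose the $n_i$ inductively, taking for $Z$ the roots of the polynomials already chosen.

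Write $s_0+1=\lambda+\lambda^{-1}$. If $\lambda$ is not a root of unity, then $\tau_n(s_0)=a\lambda^n+b\lambda^{-n}$ equals $2$ for at most two values of $n$. If $\lambda$ is a root of unity, then $s_0\in[-3,1)$. The polynomial $D_1$ has no root in this interval, by Lemma \ref{lem: roots} and the identity
$$D_1(-2-y)=y^4+4y^3+5y^2+y+1.$$
Hence $\tau_1(s_0)\neq2$. Restrict $n$ to be congruent to $1$ modulo $N$ and modulo the orders of all these roots of unity. On this progression $\tau_n(s_0)$ is constant, or affine in $n$ if $\lambda=-1$, so it equals $2$ at most once. Only finitely many members of the progression are excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: many}]
Consider the $2^m$ connected sums with $m$ summands whose $i$-th summand is $J_{n_i}$ or $\ov{J_{n_i}}$. They are alternating. They have the same HOMFLYPT polynomial by \eqref{eq: mirror}, and vanishing signatures by Lemma \ref{lem: roots}.

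Suppose that two of them differ in the $i$-th summand and are skein equivalent. Then they are algebraically concordant by Corollary \ref{cor: skein}. Their difference has a metabolic Seifert matrix $V_1\oplus V_2$, where $V_1$ comes from the two $i$-th summands and $V_2$ from the remaining ones. The Alexander polynomials of $V_1$ and $V_2$ are coprime, so $V_1$ is metabolic, as observed by Levine \cite{Levine}. To see this, assume that $V=V_1\oplus V_2$ is invertible over $\Q$. A half-dimensional subspace on which $V$ vanishes is invariant under $V^{-1}V^T$. By coprimality it is the direct sum of its intersections with the two summands, and each of these has half the dimension of its summand.

Thus $J_{n_i}$ is algebraically concordant to its mirror image, contrary to Lemma \ref{lem: coprime}.
\end{proof}

\section{Computations}\label{sec: computations}

Table \ref{table} lists the six chiral prime knots with at most ten crossings that have the same HOMFLYPT polynomial as their mirror images. The determinants and signatures are those of the standard knot tables. The signature settles $9_{42}$ and $10_{125}$. Corollary \ref{cor: skein} settles these as well, and also $10_{71}$ and $10_{104}$. It gives no information about the remaining two knots.

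\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Knot & $9_{42}$ & $10_{48}$ & $10_{71}$ & $10_{91}$ & $10_{104}$ & $10_{125}$\\
\hline
$|\text{Signature}|$ & 2&0&0&0&0&2\\
\hline
Determinant & 7&49&77&73&77&11\\
\hline
$K\sim\ov K$ & No & ? & No & ? & No & No\\
\hline
\end{tabular}
\medskip
\caption{Skein equivalence with the mirror image. A question mark means that our results do not decide.}
\label{table}
\end{table}

\section{Additional comments}\label{sec: comments}

Theorem \ref{thm: main} does not classify knots up to skein equivalence. Parallel unknotting sequences remember only the Conway polynomials of the smoothed links, whereas skein equivalence remembers their skein classes. For instance, the theorem shows that every knot with trivial Alexander polynomial has an unknotting sequence parallel to a closed sequence of crossing changes based at the unknot. Many such knots have nontrivial HOMFLYPT polynomial and are not skein equivalent to the unknot.
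\medskip

Two questions remain open here.
\begin{enumerate}
\item Suppose that two knots have the same HOMFLYPT polynomial and are algebraically concordant. Do they have unknotting sequences with the same signs and the same HOMFLYPT polynomials at every step?
\item Must such knots be skein equivalent?
\end{enumerate}
Section \ref{sec: parallel} carries over to the HOMFLYPT polynomial. What is missing for the first question is a substitute for Theorem \ref{thm: NS}. By Corollary \ref{cor: universal}, no $\nabla$-recursive invariant can give a negative answer to either question.

\end{document}
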